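# All Hopf–Galois structures on a non-abelian characteristically simple extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a finite non-abelian simple group. We classify and count the Hopf–Galois structures of every type on a Galois extension with group $T^n$. The types are exactly the semidirect products $T^k\rtimes T^m$ with $k+m=n$. Equivalently, these are exactly the additive groups of skew braces with multiplicative group $T^n$. Each structure comes from a fixed point free pair of homomorphisms, and we give a closed formula for the number of each type. We also prove that a finite skew brace whose multiplicative group is a non-trivial direct product of arbitrary non-abelian simple groups has insoluble additive group.

## 1. Introduction

All groups are finite. For groups $G,N$ of the same order, let $e(G,N)$ be the number of Hopf–Galois structures of type $N$ on a Galois extension with group $G$. Let $\operatorname{Hol}(N)$ be the group of permutations $x\mapsto y\varphi(x)$ of $N$, where $y\in N$ and $\varphi\in\operatorname{Aut}(N)$. By Greither–Pareigis [11] and Byott [3],

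$$e(G,N)=\frac{\#\{\text{embeddings }G\to \operatorname{Hol}(N)\text{ with regular image}\}}{|\operatorname{Aut}(N)|}.\tag{1}$$

Also, $e(G,N)\ne0$ if and only if there is a skew brace with multiplicative group $G$ and additive group $N$ [12].

A pair of homomorphisms $\alpha,\beta:G\to N$ is *fixed point free* if $\alpha(g)=\beta(g)$ only for $g=1$. As Byott and Childs observed [5], such a pair gives a regular embedding through the action

$$g\cdot x=\alpha(g)\,x\,\beta(g)^{-1}.\tag{2}$$

Throughout, $T$ is a non-abelian simple group and $a=|\operatorname{Aut}(T)|$.

### Previous results

Carnahan and Childs [6] proved that $e(T,T)=2$, and Byott [4] proved that $e(T,N)=0$ for $N\not\cong T$. Tsang [17] extended this classification to quasisimple groups. For $G=T^n$, Tsang [16] used trees to prove

$$e(G,G)=2^n(na+1)^{n-1}.\tag{3}$$

The other types were left open. The introduction of [17] raises the question of whether any occur.

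The strongest restrictions on $N$ that I know for products of simple groups are due to Damele. If $G$ is a product of two non-abelian simple groups, then $N$ is not supersoluble [7]. More generally, if $G$ is insoluble, then $N'$ is not nilpotent [8]. Byott's conjecture would have excluded all soluble $N$, but Di Matteo, Ferrara and Trombetti have disproved it [9].

### New results

**Theorem A.** *Let $G=T^n$ with $n\geq 1$, and let $|N|=|G|$. Then $e(G,N)\neq0$ if and only if $N$ is isomorphic to a semidirect product $T^k\rtimes T^m$ with $k+m=n$. In that case:*

1. *one can take $T^k$ to be the socle of $N$, and then $T^m$ permutes its $k$ simple factors faithfully;*
2. *every regular embedding $G\to\operatorname{Hol}(N)$ has the form (2) for a unique fixed point free pair $\alpha,\beta:G\to N$.*

The "if" direction is an instance of the Byott–Childs construction: on $G=T^k\times T^m$, take $\alpha(x,y)=x$ and $\beta(x,y)=y$. The content of the theorem is that nothing else occurs.

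To state the count, fix such an $N$. Write $M=\operatorname{soc}(N)=S_1\times\dots\times S_k$ with $S_i\cong T$, and put $Q=N/M\cong T^m$ and $b=1+ma$. Let $O_1,\dots,O_s$ be the orbits of $Q$ on the $k$ factors, and let $d_j=|O_j|$.

Choose a factor in $O_j$ and let $U_j$ be its stabiliser in $Q$. Conjugation on that factor gives a homomorphism $\omega_j:U_j\to\operatorname{Out}(T)$. Let $h_j$ be the number of homomorphisms $U_j\to\operatorname{Aut}(T)$ lifting $\omega_j$. We have $h_j\geq1$ because $N$ splits over $M$. Put $\varepsilon_j=1$ if $\omega_j$ is trivial and $\varepsilon_j=0$ otherwise, and set

$$x_j=h_j+\varepsilon_jd_jb,\qquad y_j=\varepsilon_j(d_j+1)a,$$

$$\Delta=\Bigl(1-\sum_{j=1}^s\frac{d_jy_j}{x_j+ky_j}\Bigr)\prod_{j=1}^s(x_j+ky_j).$$

Finally, form a graph on the orbits of size greater than $1$, joining two orbits when some simple factor of $Q$ acts non-trivially on both. Let $c$ be its number of components, so that $c=0$ if $m=0$.

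**Theorem B.** *With this notation, $\operatorname{Hol}(N)$ has exactly $2^c|T|^{k-s}\Delta$ regular subgroups isomorphic to $T^n$, and*

$$e(T^n,N)=\frac{n!\,a^n}{|\operatorname{Aut}(N)|}\;2^c\,|T|^{k-s}\,\Delta .$$

**Corollary C.** *Let $\mu(T)$ be the least index of a proper subgroup of $T$.*

1. *All Hopf–Galois structures on a $T^n$-extension have type $T^n$ if and only if $n\le\mu(T)$. In that range, (3) is the total number of structures.*
2. *For $n\ge2$, no simple skew brace has multiplicative group $T^n$.*

Call a group *semisimple* if it is a direct product of non-abelian simple groups, not necessarily isomorphic. Our last result shows that Byott's conjecture holds for such groups. It strengthens [7] from two factors to any number, and from "not supersoluble" to "not soluble".

**Theorem D.** *If $G\ne1$ is semisimple and $N$ is soluble of order $|G|$, then $e(G,N)=0$.*

### Method

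Two ideas come from Tsang [16]. One is to encode a pair of homomorphisms by a graph, which must be a tree. The other is to bound the image of a crossed homomorphism orbit by orbit, and compare the bound with the $p$-part of a symmetric group for a prime $p\ge5$.

We apply these ideas to the socle of an unknown group $N$. For this we must first show that all composition factors of $N$ are isomorphic to $T$, which is done in Sections 2 and 3. Section 4 proves Theorem A, and Section 5 counts the resulting trees. The proofs depend on the classification of finite simple groups through the results quoted in Section 2.

## 2. Facts about simple groups

We write $\pi(Y)$ for the set of prime divisors of $|Y|$, and $v_p(Y)$ for the exponent of $p$ in $|Y|$. Recall that $v_p(d!)\le(d-1)/(p-1)$ for $d\geq1$. A *power of $T$* is a group $T^l$ with $l\ge0$. Normal subgroups of a semisimple group are products of some of its simple factors. In particular, normal subgroups and quotients of powers of $T$ are powers of $T$.

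Let $S$ be non-abelian simple. We use the following published results.

**(F1)** $\operatorname{Out}(S)$ is soluble, and every automorphism of $S$ fixes a non-identity element [10, Theorems 1.46 and 1.48].

**(F2)** $S$ has a non-trivial cyclic Sylow subgroup [14, Theorem 4.9].

**(F3)** (Guralnick [13].) Suppose that $H<S$ has prime power index. Then either $S$ is alternating, $L_2(11)$, $M_{11}$, $M_{23}$ or $U_4(2)$, or else $S=L_d(q)$ with $d$ prime and $H$ is the stabiliser of a point or hyperplane, of index $(q^d-1)/(q-1)$.

**(F4)** (Liebeck–Praeger–Saxl [15, Corollary 5]; see also [2, Theorem 2.2].) Let $R$ be a composition factor of a maximal subgroup of $S$, with $\pi(R)=\pi(S)$. Then $(R,S)$ is one of the following pairs.

* (i) $(A_u,A_w)$ with $5\le u<w$ and no prime in $(u,w]$.
* (ii) $(\Omega^-_{2\ell}(q),\Omega_{2\ell+1}(q))$ with $\ell\ge2$ even and $(\ell,q)\ne(2,2)$.
* (iii) $(\Omega_{2\ell-1}(q),P\Omega^+_{2\ell}(q))$ with $\ell\ge4$ even.
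* (iv) A pair in the table below.
* (v) $(A_7,PSp_4(7))$.

| $R$ | $S$ |
|---|---|
| $A_5,\ A_6$ | $U_4(2)$ |
| $A_7$ | $U_3(5),\ U_4(3)$ |
| $A_8$ | $Sp_6(2),\ \Omega_8^+(2)$ |
| $A_9$ | $\Omega_8^+(2)$ |
| $L_2(7)$ | $U_3(3)$ |
| $L_2(11)$ | $U_5(2),\ M_{11},\ M_{12}$ |
| $L_2(13)$ | $G_2(3)$ |
| $L_2(25)$ | ${}^2F_4(2)'$ |
| $L_3(4)$ | $U_4(3)$ |
| $L_5(2)$ | $L_6(2)$ |
| $M_{11}$ | $M_{12}$ |
| $M_{22}$ | $U_6(2),\ HS,\ McL$ |
| $M_{23}$ | $M_{24},\ Co_2,\ Co_3$ |

Here we use the identifications $\Omega_{2\ell+1}(q)\cong Sp_{2\ell}(q)$ for $q$ even, $\Omega_5(q)\cong PSp_4(q)$, and $\Omega_4^-(q)\cong L_2(q^2)$.

**Lemma 2.1.** *There is a prime $r\in\pi(T)$ with the following property. If $S$ is a simple group containing $T$, with $\pi(S)=\pi(T)$ and $(T,S)\ne(A_7,PSp_4(7))$, then the Sylow $r$-subgroups of $S$ are cyclic and $v_r(S)=v_r(T)$.*

*Proof.* We attach a prime $r$ to each pair $(R,S)$ in (i)–(iv), so that $S$ has non-trivial cyclic Sylow $r$-subgroups and $v_r(R)=v_r(S)$.

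In (i) and (iv), take the largest prime in $\pi(S)$. It divides $|S|$ exactly once, by Bertrand's postulate in (i) and by the group orders in (iv).

In (ii), take the largest primitive prime divisor of $q^{2\ell}-1$. In (iii), take the largest primitive prime divisor of $q^{\ell-1}-1$. These exist by Zsigmondy's theorem. By the order formulas, the $r$-parts of $|R|$ and $|S|$ both equal that of $q^\ell+1$ in (ii), and that of $q^{\ell-1}-1$ in (iii). In each case a cyclic torus contains a Sylow $r$-subgroup.

Two pairs from (i)–(iv) having a group in common receive the same prime. This is clear within (i) and (iv). The only groups from (ii) or (iii) that occur in a second such pair are
$$A_6,\quad U_4(2),\quad L_2(25),\quad Sp_6(2),\quad \Omega_8^+(2).$$
For these the primitive prime divisor is $5,5,13,7,7$ respectively, which is also the largest prime divisor of the order.

If $T$ occurs in (i)–(iv), let $r$ be the attached prime. Otherwise choose $r$ by (F2). The conclusion holds for $S=T$.

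If $T<S$ and $\pi(T)=\pi(S)$, then $T$ embeds in a composition factor of a maximal subgroup of $S$. Repeating this gives a chain of pairs from (F4) leading from $T$ to $S$. The group $A_7$ is never the larger member of a pair, and $PSp_4(7)$ is never the smaller. So a chain that uses (v) consists of (v) alone. Along any other chain, all pairs have the prime $r$, and the conclusion follows. ∎

## 3. Composition factors

Let $G\le\operatorname{Hol}(N)$ be regular. Identify $N$ with the normal subgroup of left translations. Put $Y=NG$, and let $K$ be the stabiliser in $Y$ of the point $1$. Since $N$ and $G$ are both regular,

$$N\trianglelefteq Y=GK,\qquad K\cong Y/N\cong G/(G\cap N).\tag{4}$$

We therefore study products of two semisimple groups.

**Lemma 3.1.** *Let $X=AB$, where the subgroups $A$ and $B$ are powers of $T$. Let $S$ be a non-abelian composition factor of $X$. Then $T$ embeds in $S$, $\pi(S)=\pi(T)$, and $(T,S)\neq(A_7,PSp_4(7))$.*

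*Proof.* Choose a chief factor $S^l$ of $X$, and replace $X$ by its image in $\operatorname{Aut}(S^l)=\operatorname{Aut}(S)\wr\operatorname{Sym}(l)$. Then $|S|^l$ divides $|X|$, which divides $|A||B|$. Hence $\pi(S)\subseteq\pi(T)$.

Let $A^0$ and $B^0$ be the kernels of the actions of $A$ and $B$ on the $l$ factors. They are powers of $T$, hence perfect, so they lie in $S^l$ by (F1). For every odd $p\in\pi(S)$,

$$l\,v_p(S)\le v_p(A^0)+v_p(B^0)+2v_p(l!)<v_p(A^0)+v_p(B^0)+l.\tag{5}$$

Thus $A^0$ or $B^0$ is non-trivial. So $T$ embeds in $S^l$, and hence in $S$. This also gives $\pi(S)=\pi(T)$.

Suppose that $T=A_7$ and $S=PSp_4(7)$. Their orders are $2^3\cdot3^2\cdot5\cdot7$ and $2^8\cdot3^2\cdot5^2\cdot7^4$. Comparing $3$-parts shows that $A^0$ and $B^0$ each have at most $l$ simple factors. Then (5) with $p=7$ gives $4l<3l$, a contradiction. ∎

In the next lemma, the trivial group counts as cyclic.

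**Lemma 3.2.** *Let $r$ be a prime, and let $X=AB$ with $A,B$ semisimple. Suppose that every non-abelian composition factor of $A$, $B$ or $X$ has cyclic Sylow $r$-subgroups. Then $X$ has no composition factor of order $r$.*

*Proof.* The hypotheses pass to quotients. Let $X$ be a counterexample of least order. No proper quotient of $X$ has a composition factor of order $r$, so every minimal normal subgroup of $X$ is an elementary abelian $r$-group. Let $W$ be one, and put $C=C_X(W)$.

We first show that $C=W$. Each composition factor $S$ of $C/W$ is either an $r'$-group or a perfect group with cyclic Sylow $r$-subgroups. In the second case its Schur multiplier has order prime to $r$. In both cases
$$H^1(S,\mathbb F_r)=H^2(S,\mathbb F_r)=0$$
for the trivial action. By the inflation–restriction sequence, this vanishing is preserved under group extensions. Hence $H^2(C/W,W)=0$, and $C=W\times D$ with $D\cong C/W$.

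Now $D$ has no composition factor of order $r$. So $D=O^r(C)$ is normal in $X$, and it contains no minimal normal subgroup of $X$. Thus $D=1$.

The groups $A$ and $B$ have no non-trivial abelian normal subgroups, so $A\cap W=B\cap W=1$. It follows that $B$ acts faithfully on $W$. It also follows that $|W||A|$ divides $|X|$, which divides $|A||B|$. Therefore

$$0<\dim W\le v_r(B).\tag{6}$$

Write $B=B_1\times\dots\times B_t$ with each $B_i$ simple. Every non-trivial irreducible $\overline{\mathbb F}_rB_i$-module has dimension greater than $v_r(B_i)$. Indeed, if $f=v_r(B_i)\geq1$, then $B_i$ has an element of order $r^f$. A matrix of that order in characteristic $r$ has a Jordan block of size greater than $r^{f-1}\ge f$.

Each composition factor of the $B$-module $W\otimes\overline{\mathbb F}_r$ is a tensor product of irreducible modules for the $B_i$. Its dimension is at least the sum of the dimensions of the non-trivial tensor factors, since each of those is at least $2$. Each $B_i$ acts non-trivially on some composition factor, because it acts faithfully and is not an $r$-group. Hence $\dim W>\sum_iv_r(B_i)=v_r(B)$, contradicting (6). ∎

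**Proposition 3.3.** *If $e(T^n,N)\neq0$, then every composition factor of $N$ is isomorphic to $T$.*

*Proof.* Use (4), in which $G$ and $K$ are powers of $T$. Take $r$ from Lemma 2.1. By Lemmas 3.1 and 2.1, every non-abelian composition factor $S$ of $Y$ contains $T$, has cyclic Sylow $r$-subgroups, and satisfies $v_r(S)=v_r(T)$. By Lemma 3.2, $Y$ has no composition factor of order $r$.

The same statements hold for the normal subgroup $N$. Since $v_r(N)=n\,v_r(T)$, the group $N$ has exactly $n$ non-abelian composition factors, counted with multiplicity. Each contains $T$, and $|N|=|T|^n$. So each is isomorphic to $T$, and there are no other composition factors. ∎

### Proof of Theorem D

Say that a group has property (P) if it has a chain of subgroups from itself to $1$ in which every index is a prime power. Intersecting such a chain with a normal subgroup, or mapping it to a quotient, replaces each index by a divisor. So (P) passes to composition factors.

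*Claim. If a non-abelian simple group $S$ has (P), then its Sylow subgroups for the largest prime in $\pi(S)$ are cyclic.*

Apply (F3) to the first proper subgroup $H$ in the chain. For the alternating groups and the four individual groups listed, the largest prime divides $|S|$ exactly once. So let $S=L_d(q)$, with $d$ prime and $(q^d-1)/(q-1)$ a prime power.

* If $d=2$, then either $q$ is even, or $q+1$ is a power of $2$, which forces $q$ to be prime. In both cases all Sylow subgroups of odd order are cyclic.
* If $d=3$, we use the theorem of Nagell and Ljunggren that $x^2+x+1$, for an integer $x>1$, is a proper power only when $x=18$ (see [1]). So $q^2+q+1$ is prime. It is the largest prime in $\pi(S)$, and it divides $|S|$ exactly once.
* If $d\ge5$, then the composition factor $L_{d-1}(q)$ of $H$ has (P), so it is isomorphic to a group in (F3). As $d-1\geq4$ is even, it must be $L_4(2)\cong A_8$. Then $S=L_5(2)$, and the largest prime $31$ divides $|S|$ exactly once.

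This proves the claim.

Now suppose that $G\ne1$ is semisimple and regular in $\operatorname{Hol}(N)$, with $N$ soluble. Take a characteristic series of $N$ with factors of prime power order. Each term is a block for $G$, and its setwise stabiliser in $G$ has the same order as the term. So $G$ has (P).

Let $r$ be the largest prime in $\pi(G)$. By the claim, every simple factor of $G$ has cyclic, possibly trivial, Sylow $r$-subgroups. In (4), the non-abelian composition factors of $Y$ are those of $K$, which is a quotient of $G$. By Lemma 3.2, $Y$ has no composition factor of order $r$. But $N$ is a soluble normal subgroup of $Y$ whose order is divisible by $r$. This is a contradiction. ∎

## 4. The classification

### The graph of a pair

Let $G_V=\prod_{v\in V}T_v$ and $M=\prod_{i\in I}S_i$, where all factors are isomorphic to $T$ and $0\notin V$. Let $\alpha:G_V\to M$ be a homomorphism. Its $i$th coordinate is either trivial, or is the projection onto one factor $T_v$ followed by an isomorphism. Put $\theta_\alpha(i)=0$ or $\theta_\alpha(i)=v$ accordingly.

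For two such homomorphisms, let $\Gamma(\alpha,\beta)$ be the multigraph on $V\cup\{0\}$ having, for each $i\in I$, an edge joining $\theta_\alpha(i)$ and $\theta_\beta(i)$.

**Lemma 4.1** (Tsang [16]). *If $|V|=|I|$, then $(\alpha,\beta)$ is fixed point free if and only if $\Gamma(\alpha,\beta)$ is a tree.*

*Proof.* We recall the argument. The equation $\alpha(g)=\beta(g)$ imposes one condition for each edge. An edge between $0$ and $v\neq0$ imposes $g_v=1$. An edge between non-zero vertices $u,v$ imposes $g_v=\varphi(g_u)$ for some isomorphism $\varphi$. If the graph is connected, these conditions force $g=1$.

The graph has one more vertex than it has edges. So if it is not a tree, it is disconnected, and some component avoiding $0$ has at most as many edges as vertices. A spanning tree of this component expresses all its coordinates in terms of one coordinate $t$. At most one condition remains, of the form $\varphi(t)=t$ with $\varphi\in\operatorname{Aut}(T)$. By (F1) there is a solution $t\ne1$. Setting all coordinates outside the component equal to $1$ gives $g\neq1$ with $\alpha(g)=\beta(g)$. ∎

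### Proof of Theorem A

Fix a regular embedding of $G=T_1\times\dots\times T_n$ in $\operatorname{Hol}(N)$.

**Step 1. Set-up.** By Proposition 3.3, all composition factors of $N$ are isomorphic to $T$. Hence $Z(N)=1$, the socle $M=\prod_{i\in I}S_i$ is a power $T^k$, and $C_N(M)=1$.

Identify $N$ with $\operatorname{Inn}(N)$. The centraliser of $M$ in $\operatorname{Aut}(N)$ is normal and meets $N$ trivially. It therefore centralises $N$, so it is trivial. Thus
$$M\le N\le\operatorname{Aut}(N)\le\operatorname{Aut}(M).$$

The permutation $x\mapsto y\varphi(x)$ can now be written as $x\mapsto(y\varphi)x\varphi^{-1}$. So the embedding has the form (2) for unique homomorphisms $\alpha,\beta:G\to\operatorname{Aut}(N)$ that agree modulo $N$. (This device goes back to [6]; see also [17].) Regularity says that
$$\xi:G\to N,\qquad \xi(g)=\alpha(g)\beta(g)^{-1},$$
is a bijection.

Put $A=\alpha(G)$, $B=\beta(G)$ and $X=NA=NB$. Since $N\subseteq AB$, we have $X=AB$. All composition factors of $X$ are isomorphic to $T$.

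The group $X$ acts on $I$. Its kernel, modulo $M$, is a soluble normal subgroup of $X/M$ by (F1). So the kernel is exactly $M$. We use bars for images in $X/M\le\operatorname{Sym}(I)$.

The normal subgroup $\ker\bar\alpha\cap\ker\bar\beta$ of $G$ equals $G_V=\prod_{v\in V}T_v$ for some $V\subseteq\{1,\dots,n\}$. Both $\alpha$ and $\beta$ map $G_V$ into $M$. Let $\theta_\alpha,\theta_\beta$ and $\Gamma$ refer to these restrictions. Each $\alpha(T_v)$ is normal in $A$, and each $\beta(T_v)$ is normal in $B$. Hence

$$\theta_\alpha\text{ is constant on }A\text{-orbits, and }\theta_\beta\text{ is constant on }B\text{-orbits}.\tag{7}$$

**Step 2. We have $|V|=k$, and $\Gamma$ is a tree.** Let
$$H=\xi^{-1}(M)=\{g\in G:\bar\alpha(g)=\bar\beta(g)\}.$$
This is a subgroup of order $|T|^k$. It acts on $I$ through $\bar\alpha=\bar\beta$, with kernel $G_V$. So $|H/G_V|=|T|^\delta$, where $\delta=k-|V|\geq 0$.

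Let $O$ be an $H$-orbit on $I$. By (7), both $\theta_\alpha$ and $\theta_\beta$ are constant on $O$. For $g\in G_V$, the coordinates of $\xi(g)$ indexed by $O$ therefore depend on at most two coordinates of $g$. Together they take at most $|T|^{\min(2,|O|)}$ values. Since $\xi$ is injective, $|V|\le\sum_O\min(2,|O|)$. Equivalently,
$$\delta\ge\sum_O\max(|O|-2,0).$$

By Burnside's theorem, some prime $p\ge5$ divides $|T|$. For every $d\geq1$ we have $v_p(d!)\le\frac12\max(d-2,0)$. Since $H/G_V$ embeds in $\prod_O\operatorname{Sym}(O)$,
$$\delta\le v_p(H/G_V)\le\sum_Ov_p(|O|!)\le\delta/2.$$
So $\delta=0$, that is, $H=G_V$ and $|V|=k$. By Lemma 4.1, $\Gamma$ is a tree.

**Step 3. On each $X$-orbit in $I$, one of $A,B$ is transitive and the other acts trivially.** Let $O$ be an $X$-orbit. Since $X=AB$, every $A$-orbit in $O$ meets every $B$-orbit in $O$. They meet in exactly one point, because by (7) two common points would give two edges of $\Gamma$ with the same ends.

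Suppose that $O$ contains two $A$-orbits and two $B$-orbits. By (7), the four intersection points give four edges of $\Gamma$ on at most four vertices. This is impossible in a tree. So one of $A,B$ is transitive on $O$, and then the orbits of the other are single points.

Call $O$ *left* if $A$ is transitive on it, and *right* otherwise. In particular, orbits of size $1$ are left.

**Step 4. We have $X=N$.** The groups $\bar A$ and $\bar B$ have disjoint supports, so $\bar X=\bar A\times\bar B$. Each of these two commuting subgroups maps onto $X/N$. Hence $X/N$ is abelian. It is also perfect, so $X=N$.

Thus $\alpha$ and $\beta$ take values in $N$, which proves assertion 2. Moreover,
$$Q=N/M=\bar A\times\bar B\cong T^m,\qquad m=n-k,$$
and $Q$ is faithful on $I$. The homomorphism

$$\psi:G\to Q,\qquad\psi(g)=\bar\alpha(g)\bar\beta(g),\tag{8}$$

has kernel $G_V$. By comparing orders, it is surjective.

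**Step 5. $N$ splits over $M$.** Write $M=M_L\times M_R$, collecting the factors in left and right orbits respectively. The perfect group $B$ normalises every simple factor of $M_L$, so by (F1) it induces inner automorphisms on $M_L$. Similarly, $A$ induces inner automorphisms on $M_R$. Define a homomorphism
$$\gamma:G\to\operatorname{Aut}(M),\qquad\gamma(g)=\bigl(\alpha(g)|_{M_L},\ \beta(g)|_{M_R}\bigr).$$
Then $\gamma(g)\in\alpha(g)\beta(g)M$. So $\gamma$ takes values in $N$ and lifts $\psi$. The image of $\prod_{v\notin V}T_v$ under $\gamma$ is a complement to $M$ in $N$.

Hence $N\cong T^k\rtimes T^m$, and assertion 1 holds. The converse was shown in the introduction. ∎

### Proof of Corollary C

For part 1, write $\mu=\mu(T)$. If a type $N$ is not isomorphic to $T^n$, then $m\ge1$. Faithfulness gives $k\ge\mu$, so $n>\mu$. Conversely, let $n>\mu$, and form $T\wr T$ using an action of degree $\mu$. Then $(T\wr T)\times T^{n-\mu-1}$ is a type by Theorem A. It is not isomorphic to $T^n$, since it has a non-simple minimal normal subgroup.

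For part 2, Theorem A shows that the lambda maps of the skew brace are the inner automorphisms of $N$ induced by the elements $\beta(g)$. So its ideals are the normal subgroups $J$ of $N$ for which $\xi^{-1}(J)$ is normal in $G$.

If $m\ge1$, then $M=\xi(G_V)$ is a proper non-trivial ideal. If $m=0$, choose a leaf $v\ne0$ of the tree $\Gamma$, and let $i$ be the edge at $v$. Then $\xi(T_v)=S_i$ is a non-trivial ideal, which is proper because $n\ge2$. ∎

## 5. The enumeration

We need a standard non-abelian form of Shapiro's lemma.

**Lemma 5.1.** *Let $\chi:G\to\operatorname{Out}(S_1\times\dots\times S_d)$ be a homomorphism that permutes the factors $S_i\cong T$ transitively. Let $G_1$ be the stabiliser of $S_1$, and let $\omega:G_1\to\operatorname{Out}(S_1)$ be the induced map. Every homomorphism $\tilde\omega:G_1\to\operatorname{Aut}(S_1)$ lifting $\omega$ is induced by exactly $|T|^{d-1}$ homomorphisms $G\to\operatorname{Aut}(S_1\times\dots\times S_d)$ lifting $\chi$.*

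*Proof.* Choose $t_i\in G$ carrying $S_1$ to $S_i$, with $t_1=1$. The element $\chi(t_i)$ determines an isomorphism $S_1\to S_i$ up to inner automorphisms. Choose representatives $\tau_i$, with $\tau_1$ the identity. There are $|T|^{d-1}$ choices.

If $gt_i=t_{i'}u$ with $u\in G_1$, let $g$ map $S_i$ to $S_{i'}$ by $\tau_{i'}\tilde\omega(u)\tau_i^{-1}$. This defines an action lifting $\chi$. It is the only action that induces $\tilde\omega$ and in which each $t_i$ restricts to $\tau_i$ on $S_1$. ∎

### Proof of Theorem B

By Theorem A, we must count the fixed point free pairs $\alpha,\beta:G\to N$.

**Step 1. The pair modulo $M$.** By Steps 3 and 4 of Section 4, such a pair determines two things.

* A labelling of the orbits $O_j$ as left or right, such that orbits of size $1$ are left and no simple factor of $Q$ moves points in orbits of both kinds. There are $2^c$ such labellings.
* The epimorphism $\psi:G\to Q$ of (8). There are $a^m\,n!/k!$ epimorphisms $T^n\to T^m$.

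Fix any such labelling and any epimorphism $\psi$, and write $\ker\psi=G_V$. The labelling gives a decomposition $Q=Q_L\times Q_R$, according to the kind of orbit that each simple factor moves. Let $\psi_L,\psi_R$ be the components of $\psi$. The pairs belonging to these data are exactly the fixed point free pairs with

$$\bar\alpha=\psi_L,\qquad\bar\beta=\psi_R.\tag{9}$$

Under (9), the equation $\alpha(g)=\beta(g)$ forces $g\in G_V$. By Lemma 4.1, a pair satisfying (9) is therefore fixed point free exactly when its graph $\Gamma$ on $V\cup\{0\}$ is a tree. We show that the number of these pairs is

$$k!\,a^k\,|T|^{k-s}\Delta.\tag{10}$$

**Step 2. Choices on one orbit.** Put $M_j=\prod_{i\in O_j}S_i$. The group $N$ is the full preimage in $\prod_j\operatorname{Aut}(M_j)$ of $Q\le\prod_j\operatorname{Out}(M_j)$. So a pair satisfying (9) amounts to an independent choice, for each $j$, of lifts $\alpha_j,\beta_j:G\to\operatorname{Aut}(M_j)$ of the prescribed outer actions.

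Suppose that $O_j$ is left. For a right orbit, exchange $\alpha$ and $\beta$ in what follows. By (F1), $Q_R$ has trivial image in $\operatorname{Out}(M_j)$. So $\beta_j$ is an arbitrary homomorphism $G\to M_j$. For each $i\in O_j$, the number of choices for its $i$th coordinate is

* $a$, if $\theta_\beta(i)$ is a prescribed element of $V$;
* $|\operatorname{Hom}(Q,T)|=b$, if $\theta_\beta(i)=0$.

The map $\alpha_j$ is an arbitrary lift of $G\xrightarrow{\psi}Q\to\operatorname{Out}(M_j)$, and $\theta_\alpha$ has a constant value $u_j$ on $O_j$. Apply Lemma 5.1, where the stabiliser is $G_1\cong G_V\times U_j$.

There are $h_j$ lifts $\tilde\omega$ that are trivial on $G_V$. If $\tilde\omega$ is non-trivial on $T_v$ for some $v\in V$, then $\tilde\omega(T_v)=\operatorname{Inn}(T)$, which has trivial centraliser in $\operatorname{Aut}(T)$. So $\tilde\omega$ is trivial on $U_j$ and on the other factors of $G_V$. Such a lift exists only if $\omega_j$ is trivial, and then there are $a$ of them for each $v$. Hence the number of choices for $\alpha_j$ is

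* $|T|^{d_j-1}\varepsilon_ja$, if $u_j$ is a prescribed element of $V$;
* $|T|^{d_j-1}h_j$, if $u_j=0$.

If $\Gamma$ is a tree, the edges indexed by $O_j$ form a star with centre $u_j$ on $d_j+1$ distinct vertices. We count the choices of $(\alpha_j,\beta_j)$ giving such a star on a prescribed vertex set $Z$. There are $(d_j+1)!$ ways to assign the elements of $Z$ to the centre and to the $d_j$ labelled ends.

If $0\notin Z$, the number of choices is

$$(d_j+1)!\,|T|^{d_j-1}\varepsilon_ja^{d_j+1}=|T|^{d_j-1}d_j!\,a^{d_j}\,y_j.\tag{11}$$

If $0\in Z$, then $0$ is the centre in $d_j!$ assignments and an end in $d_j\cdot d_j!$ assignments. The number of choices is

$$|T|^{d_j-1}d_j!\,\bigl(h_ja^{d_j}+d_j\cdot\varepsilon_ja\cdot a^{d_j-1}b\bigr)=|T|^{d_j-1}d_j!\,a^{d_j}\,x_j.\tag{12}$$

**Step 3. Assembling the stars.** Suppose that $\Gamma$ is a tree, and root it at $0$. The $j$th star has a unique vertex $z_j$ closest to the root. Let $D_j$ be the set of its other $d_j$ vertices. Every non-zero vertex has exactly one edge leading towards the root, so $D_1,\dots,D_s$ partition $V$.

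Define $f(j)=0$ if $z_j=0$, and $f(j)=l$ if $z_j\in D_l$. The map $f:\{1,\dots,s\}\to\{0,\dots,s\}$ has no cycles, because $z_l$ is closer to the root than $z_j$ whenever $f(j)=l\neq0$.

Conversely, take an ordered partition $(D_j)$ of $V$ with $|D_j|=d_j$, and vertices $z_j$ for which $f$ has no cycles. Take any stars on the sets $D_j\cup\{z_j\}$. Their union is built from $0$ by attaching one star at a time at its vertex $z_j$. It is therefore a tree, and it gives back the same $D_j$ and $z_j$.

There are $k!/\prod_jd_j!$ ordered partitions. Given $f(j)=l\ne0$, there are $d_l$ choices for $z_j$. By (11) and (12), the number of pairs is
$$k!\,a^k\,|T|^{k-s}\sum_{f\text{ without cycles}}\ \prod_{j=1}^s w(j,f(j)),$$
where $w(j,0)=x_j$ and $w(j,l)=y_jd_l$ for $l\neq0$.

By the matrix-tree theorem for directed graphs, the sum is the determinant of the $s\times s$ matrix with diagonal entries $x_j+y_j(k-d_j)$ and off-diagonal entries $-y_jd_l$. This matrix is
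$$\operatorname{diag}(x_j+ky_j)-(y_1,\dots,y_s)^{\mathsf T}(d_1,\dots,d_s).$$
The formula for the determinant of a rank one perturbation shows that its determinant is $\Delta$. This proves (10).

Multiplying (10) by $2^ca^m\,n!/k!$ gives $n!\,a^n\,2^c|T|^{k-s}\Delta$ regular embeddings. Dividing by $|\operatorname{Aut}(G)|=n!\,a^n$ gives the number of regular subgroups. Formula (1) gives $e(G,N)$. ∎

## 6. Examples

**The isomorphic type.** For $N=T^n$ we have $k=s=n$, $c=0$, $d_j=1$, $x_j=2$ and $y_j=2a$. So $\Delta=2^n(na+1)^{n-1}$, and Theorem B recovers (3).

**The first new type for $A_5$.** Let $G=A_5^6$. A type other than $G$ has $k=5$ and $m=1$. Then $U_1=A_4$, and $\omega_1:A_4\to C_2$ is trivial. So $N=A_5\wr A_5$, in the natural action of degree $5$.

Here $h_1=|\operatorname{Hom}(A_4,A_5)|=1+20+120=141$ and $b=121$. Thus $\Delta=x_1=746$. Also, $\operatorname{Aut}(N)$ is the normaliser of $N$ in $\operatorname{Aut}(A_5^5)$, which has order $60^5\cdot240$. An $A_5^6$-extension therefore has exactly two types of Hopf–Galois structure, with
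$$e(G,G)=2^6\cdot721^5,\qquad e(G,A_5\wr A_5)=12\cdot746\cdot120^5.$$

**Non-isomorphic factors.** In Theorem D one cannot conclude that every type for a semisimple group is perfect. The group $L=L_2(7)$ acts transitively by affine maps on $\mathbb F_2^3$, with the stabiliser $F$ of $0$ having order $21$ (see [9]). Embed $L$ in $A_{21}$ through its action on the cosets of a Sylow $2$-subgroup. Then $F$ is regular on the $21$ points, so $F\cap A_{20}=1$.

Let $L\times A_{20}$ act on $N=\mathbb F_2^3\times A_{21}$ by
$$(g,h)\cdot(v,x)=(g\cdot v,\ gxh^{-1}).$$
These permutations lie in $\operatorname{Hol}(N)$. The stabiliser of $(0,1)$ is trivial and the two groups have the same order, so the action is regular. Thus a semisimple group with non-isomorphic factors can admit a type with a non-trivial abelian quotient.
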